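\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{The Limiting Distribution of Primitive Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error term in Vinogradov's formula for the number of primitive roots modulo a prime $p$ in an interval or arithmetic progression. Assuming the Riemann Hypothesis for Hecke $L$-functions, we show that its true order is $\sqrt p$ for almost all $p$, which removes the factor $2^{\omega(p-1)}\log p$ from the classical bound, and that it is sometimes as large as $\sqrt p(\log p)^{1/2-o(1)}$. The path traced by the error term converges in distribution to a random Fourier series. Along a progression whose difference is a random square, this convergence is unconditional.
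\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$, let $\mathcal G_p$ be the set of primitive roots modulo $p$. When $p\nmid a$, put
\[
E_{p,a}(n)\coloneqq\#\{1\le m\le n: am\in\mathcal G_p\}-\frac{\phi(p-1)}{p}\,n ,
\]
a function of period $p$ in $n$. The discrepancy of the primitive roots over all arithmetic progressions modulo $p$ is
\[
W(p)\coloneqq\max_{a}\max_{n,n'}|E_{p,a}(n)-E_{p,a}(n')|,
\]
and the difference $a=1$ corresponds to intervals. The problem we address is to find the true size of these errors for a typical prime.

Vinogradov \cite{vinogradov} expanded the indicator function of $\mathcal G_p$ in characters and estimated each character sum separately. Together with Parseval's identity, this gives
\begin{equation}\label{eq: classical}
\sqrt{\phi(p-1)}\ll W(p)\ll 2^{\omega(p-1)}\sqrt p\log p .
\end{equation}
See Dartyge, S\'ark\"ozy and Szalay \cite{dss} for related measures of pseudorandomness, and Cobeli and Zaharescu \cite{cz} for very short intervals. Under the Generalised Riemann Hypothesis, the bound of Montgomery and Vaughan \cite{mv77} replaces $\log p$ by $\log\log p$. However, $2^{\omega(p-1)}=(\log p)^{\log2+o(1)}$ for almost all $p$ \cite{erdos}, and no estimate for individual character sums can remove this factor. To our knowledge, the best upper and lower bounds for almost all primes have differed by a power of $\log p$, even conditionally.

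Throughout, GRH means the Riemann Hypothesis for the Hecke $L$-functions of cyclotomic fields, including those of characters of infinite order. Our first result closes the gap under this hypothesis.

\begin{theorem}\label{thm: order}
Assume GRH. As $p$ runs over the primes, $W(p)/\sqrt p$ has a limiting distribution on $(0,\infty)$, and there is a constant $c>0$ such that
\[
\sum_{2<p\le x}\frac{W(p)}{\sqrt p}\sim c\,\pi(x).
\]
In particular, if $\lambda(p)\to\infty$ then $\sqrt p/\lambda(p)\le W(p)\le\lambda(p)\sqrt p$ for almost all $p$.
\end{theorem}

We also determine the law of the whole error term.

\begin{definition}
The \emph{primitive root path} $f_{p,a}\in C([0,1])$ is the piecewise linear function with vertices
\[
f_{p,a}(n/p)\coloneqq E_{p,a}(n)/\sqrt p,\qquad 0\le n\le p.
\]
\end{definition}

The limit is built from character values and normalised Gauss sums $\gamma(\chi)\coloneqq\tau(\chi)/\sqrt p$ of all orders at once.

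\begin{definition}\label{def: array}
Choose uniformly an odd prime $p\le x$, a generator $\chi_*$ of the group of characters modulo $p$, and a nonzero square $a$ modulo $p$. For $\xi\in\Q/\Z$ with $(p-1)\xi=0$, write $\chi_\xi\coloneqq\chi_*^{(p-1)\xi}$. For nonzero $\xi\in\Q/\Z$ and nonzero $h\in\Z$, let
\[
Z_x(\xi,h)\coloneqq
\begin{cases}\chi_\xi(a)\,\overline{\chi_\xi}(h)\,\gamma(\chi_\xi),&(p-1)\xi=0,\\0,&\text{otherwise.}\end{cases}
\]
The \emph{random Gauss array} $Z$ is the limit in law of $Z_x$ as $x\to\infty$.
\end{definition}

We show that this limit exists, and compute its moments, in Section \ref{s: moments}. For $d\ge2$, set
\begin{equation}\label{eq: Y}
Y_d(h)\coloneqq\frac{|Z(1/d,1)|^2}{d}\sum_{j=1}^{d-1}Z(j/d,h),
\end{equation}
where the factor $|Z(1/d,1)|^2$ models the condition $d\mid p-1$. Let
\begin{equation}\label{eq: F}
F(t)\coloneqq\frac1{2\pi i}\sum_{d\ge2}\mu(d)\sum_{h\ne0}Y_d(h)\,\frac{1-e(-ht)}{h}.
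\end{equation}
Almost surely $F$ is a continuous function which is not identically zero, as we prove in Section \ref{s: properties}.

\begin{theorem}\label{thm: paths}
Let $p$ be uniformly distributed over the odd primes up to $x$, and let $x\to\infty$.
\begin{enumerate}
\item If $a$ is a uniformly random nonzero square modulo $p$, then $f_{p,a}$ converges in law to $F$ in $C([0,1])$.
\item Under GRH, $f_{p,1}$ converges in law to the same process $F$.
\end{enumerate}
\end{theorem}

Thus, under GRH, the largest error over intervals also has exact order $\sqrt p$ for almost all $p$. There are nevertheless primes for which $W(p)$ is much larger than the bound $\sqrt p\log\log p$ obeyed by every single character sum.

\begin{theorem}\label{thm: large}
Assume GRH. There are infinitely many primes $p$ with
\[
W(p)\gg\frac{\sqrt{p\log p}}{(\log\log p)^{3/2}}.
\]
\end{theorem}

\subsection{Proof Outline}
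By inclusion--exclusion, $f_{p,a}$ is a signed sum over $d\mid p-1$ of the paths of the $d$th power residues. We need two savings: one from the high frequencies of each of these paths, and one from cancellation between the characters of order dividing $d$ when $d$ is large.

In Section \ref{s: properties} we state the two propositions on which the model rests and deduce the properties of $F$. Section \ref{s: moments} proves that the Fourier coefficients converge in law, using Weil's interpretation of Jacobi sums as Hecke characters. The two savings are obtained in Section \ref{s: approximation}, which completes the proofs of Theorems \ref{thm: order} and \ref{thm: paths}. In Section \ref{s: large} we prove Theorem \ref{thm: large} with a Riesz product.

\begin{remark}
We have not been able to remove GRH from Theorems \ref{thm: order}, \ref{thm: paths}(2) and \ref{thm: large}. For the first two, the obstacle is to improve on $|\sum_n e(bn^d/p)|\le d\sqrt p$ for most $p$ when $d$ is a small power of $p$. Theorem \ref{thm: paths}(1) needs no hypothesis, but it does use the zero-free half-plane for finite-order Hecke characters from the recent preprints \cite{openai,liu}.
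\end{remark}

\begin{remark}
Limit theorems for polygonal paths were proved by Kowalski and Sawin \cite{ks} for Kloosterman sums, by Hussain \cite{hussain} for the characters to a prime modulus, and by Hussain and Lamzouri \cite{hl} for the Legendre symbol, which is our term $d=2$. As in \cite{hussain,hl}, we combine P\'olya's expansion with the method of moments. Bounding the tail of that expansion on average goes back to Montgomery and Vaughan \cite{mv79}; see also \cite{bggk}. For the distribution of Gauss sums of fixed degree, see \cite{hbp,patterson,mvw}.
\end{remark}

\subsection*{Notation}
We write $e(u)=e^{2\pi iu}$ and $s(u)=\{u\}-\frac12$, and $\|\cdot\|$ is the supremum norm on $[0,1]$. The letters $p,q,\ell$ denote primes, $v_q$ is the $q$-adic valuation, and $\chi_0$ is the principal character. Expectation over the choices in Definition \ref{def: array} is written $\E_x$. We often use the Brun--Titchmarsh inequality in the form
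\begin{equation}\label{eq: BT}
\#\{p\le x:p\equiv1\bmod d\}\ll\pi(x)/\phi(d)\qquad(d\le\sqrt x).
\end{equation}

\section{Properties of the Process $F$}\label{s: properties}

For any array, define $Y_d(h)$ by Equation \eqref{eq: Y}, and put
\[
R_d^H(t)\coloneqq\frac1{2\pi i}\sum_{0<|h|\le H}Y_d(h)\frac{1-e(-ht)}h,
\qquad
P_D\coloneqq\sum_{2\le d\le D}\mu(d)R_d^D .
\]
These are bounded continuous functions of finitely many entries of the array. Inside $\E_x$ they are evaluated at $Z_x$, and inside $\E$ at $Z$. For the array $Z_x$ we have $Y_d(h)=0$ unless $d\mid p-1$, in which case
\begin{equation}\label{eq: Y arithmetic}
Y_d(h)=\frac1d\sum_{\substack{\chi^d=\chi_0\\\chi\ne\chi_0}}\chi(a)\overline\chi(h)\gamma(\chi).
\end{equation}
This makes sense for every $a$ prime to $p$, and $\max_a$ always runs over all such $a$. The next two results are proved in Sections \ref{s: moments} and \ref{s: approximation} respectively.

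\begin{proposition}\label{prop: array}
The array $Z_x$ converges in law, in the product topology, to an array $Z$. It has the same limit if we take $a=1$ in Definition \ref{def: array}. Moreover, $\E\prod_iZ(\xi_i,h_i)=0$ whenever some prime $q$, dividing none of the orders of the $\xi_i$, satisfies $\sum_iv_q(h_i)\xi_i\ne0$.
\end{proposition}

\begin{proposition}\label{prop: tail}
Let $1\le H\le H'\le x$. If $2\le d\le x^{1/10}$, then
\[
\E_x\max_a\|R_d^{H'}-R_d^H\|\ll\frac{d^{1/100}H^{-1/9}+x^{-1/200}}{\phi(d)}.
\]
Under GRH the same bound holds for $2\le d\le x^{2/5}$.
\end{proposition}

By Equation \eqref{eq: Y arithmetic} and orthogonality, the mean of $|Y_d(h)|^2$ over all $a$ is at most $1/d$. Hence, for each $p$,
\begin{equation}\label{eq: mean square}
\frac{2}{p-1}\sum_{a\text{ square}}|Y_d(h)|^2\le\frac2d .
\end{equation}
With Equation \eqref{eq: BT}, this shows that for $d\le\sqrt x$,
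\begin{equation}\label{eq: head}
\E_x|Y_d(h)|\ll\frac1{\sqrt d\,\phi(d)},\qquad
\E_x\|R_d^d\|\ll\frac{\log 2d}{\sqrt d\,\phi(d)}.
\end{equation}

\begin{theorem}\label{thm: continuous}
Interpret the sum over $h$ in Equation \eqref{eq: F} as the limit of the sums over $0<|h|\le2^i$. Then almost surely both series converge uniformly, so that $F\in C([0,1])$. Furthermore,
\begin{equation}\label{eq: F approx}
\E\|F-P_D\|\ll D^{-1/10}.
\end{equation}
\end{theorem}

\begin{proof}
Letting $x\to\infty$ in Proposition \ref{prop: tail} gives
\[
\E\|R_d^{H'}-R_d^H\|\ll d^{1/100}H^{-1/9}/\phi(d).
\]
Therefore $\sum_i\|R_d^{2^{i+1}}-R_d^{2^i}\|$ has finite expectation. So $R_d^{2^i}$ converges uniformly to some $R_d$ almost surely, and $\E\|R_d-R_d^H\|$ obeys the same bound. Taking $H=d$ and using Equation \eqref{eq: head}, we find $\E\|R_d\|\ll d^{-1/10}/\phi(d)$. Hence $F=\sum_d\mu(d)R_d$ converges absolutely in $C([0,1])$ almost surely, and
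\[
\E\|F-P_D\|\ll\sum_{d>D}\frac{d^{-1/10}}{\phi(d)}+D^{-1/9}\sum_{d\le D}\frac{d^{1/100}}{\phi(d)}\ll D^{-1/10}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: nonzero}
Almost surely, $F$ is not identically zero.
\end{theorem}

\begin{proof}
Let $z\ge2$ be an integer and $M=\prod_{\ell\le z}\ell$. Write $I_d=|Z(1/d,1)|^2$ and $\delta_M=\prod_{\ell\mid M}(1-I_\ell/\ell)$. We have $I_2=1$ and $\E I_\ell=1/(\ell-1)$. So almost surely $\delta_M$ decreases to a limit $\delta\in(0,\frac12]$ as $z\to\infty$. Put
\[
X_M(h)\coloneqq\sum_{1<d\mid M}\mu(d)Y_d(h)=\sum_{\substack{\xi\ne0\\M\xi=0}}c_\xi Z(\xi,h),
\qquad c_\xi\coloneqq\sum_{\substack{d\mid M\\ d\xi=0}}\frac{\mu(d)I_d}{d}.
\]
By Equation \eqref{eq: head}, $X_M(h)$ converges almost surely to $X(h)\coloneqq\sum_{d\ge2}\mu(d)Y_d(h)$. The coefficient of $e(-ht)$ in $F$ is $-X(h)/(2\pi ih)$.

For the array $Z_x$, let $A_M$ be the set of units modulo $p$ that are not $\ell$th powers for any $\ell\mid(M,p-1)$. It has density $\delta_M$, and $c_\xi$ is the coefficient of $\chi_\xi$ in its indicator function. By Parseval's identity,
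\begin{equation}\label{eq: diagonal}
\sum_{\xi\ne0}c_\xi^2|Z_x(\xi,h)|^2=\delta_M(1-\delta_M)\qquad(p\nmid h),
\end{equation}
and so the same identity holds almost surely for $Z$. Next let $M'$ be a larger primorial. Parseval's identity for $A_M\setminus A_{M'}$, with a factor $2$ for the restriction to squares $a$, gives
\[
\E_x|X_{M'}(h)-X_M(h)|^2\le2\,\E_x(\delta_M-\delta_{M'})\le2\sum_{\ell\mid M',\ \ell>z}\frac{\E_xI_\ell}{\ell}.
\]
Let $x\to\infty$ and then $M'\to\infty$. By Fatou's lemma,
\begin{equation}\label{eq: L2 tail}
\E|X(h)-X_M(h)|^2\le2/z.
\end{equation}

By Equation \eqref{eq: diagonal},
\[
|X_M(h)|^2-\delta_M(1-\delta_M)=\sum_{\xi\ne\xi'}c_\xi c_{\xi'}Z(\xi,h)Z(-\xi',-h),
\]
where we used $\overline{Z(\xi,h)}=Z(-\xi,-h)$. As $h$ runs over the primes exceeding $z$, these variables are bounded in terms of $M$, and they are pairwise orthogonal by the last part of Proposition \ref{prop: array}. So the average of $|X_M(h)|^2$ over the first $n$ such primes tends to $\delta_M(1-\delta_M)$ in $L^2$ as $n\to\infty$.

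On the event $\mathcal E=\{F\equiv0\}$ every $X(h)$ vanishes. Equation \eqref{eq: L2 tail} therefore yields $\E[1_{\mathcal E}\,\delta_M(1-\delta_M)]\le2/z$. Since $\delta_M(1-\delta_M)\ge\delta/2>0$ and $z$ is arbitrary, $\mathcal E$ has probability zero.
\end{proof}

\section{Convergence of the Fourier Coefficients}\label{s: moments}

\subsection{Products of Gauss Sums}
Let $k\ge2$ and $K=\Q(e(1/k))$. A prime $p\equiv1\bmod k$ splits into $\phi(k)$ primes $\fp$ of $K$. Their $k$th power residue symbols $\chi_\fp$ are exactly the characters of order $k$ modulo $p$. We write $\sum_\fp$ for the sum over all these $\fp$ with $p\le x$. By Equation \eqref{eq: BT}, it has $O(\pi(x))$ terms when $k\le\sqrt x$.

The following lemma is Weil's theorem on Jacobi sums \cite{weil}, combined with the reciprocity law for the Kummer extension $K(r^{1/k})/K$.

\begin{lemma}\label{lem: Weil}
Let $j_1,\dots,j_n$ be nonzero residues modulo $k$ with sum zero, where $n\ge0$. Let $r\in\Q^\times$, and let $r_0$ be the product of the primes $q$ with $v_q(r)\ne0$. There is a unitary Hecke character $\psi$ of $K$, trivial on the positive reals and with conductor dividing $k^3r_0$, such that
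\[
\psi(\fp)=\chi_\fp(r)\prod_{i=1}^n\bigl(-\gamma(\chi_\fp^{j_i})\bigr)\qquad(\fp\nmid r_0).
\]
The logarithm of its analytic conductor is $O(\phi(k)\log(k(n+2)r_0))$. It is nontrivial in each of the following cases.
\begin{enumerate}
\item[(a)] For some $t$ prime to $k$ we have $\sum_is(tj_i/k)\ne0$. Then $\psi$ has infinite order.
\item[(b)] For some $q\nmid k$ we have $v_q(r)\not\equiv0\bmod k$. Then $\psi$ is ramified above $q$.
\end{enumerate}
\end{lemma}

We quote three facts about sums of these characters over primes.

First, for fixed $\psi$, Hecke's prime ideal theorem states that $\pi(x)^{-1}\sum_\fp\psi(\fp)$ tends to $1$ if $\psi$ is trivial, and to $0$ otherwise.

Second, Patterson \cite{patterson}, extending his work with Heath-Brown \cite{hbp}, proved that Gauss sums of order at least $3$ at prime arguments do not correlate with any fixed unitary Hecke character $\psi$. That is,
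\begin{equation}\label{eq: Patterson}
\sum_\fp\psi(\fp)\gamma(\chi_\fp^J)=o(\pi(x))\qquad\text{if }2J\not\equiv0\bmod k.
\end{equation}
This is needed only for Theorem \ref{thm: paths}(2).

Third, suppose that $\psi$ is nontrivial, that $k,n\le x$ and $r_0\le x^4$, and that $L(s,\psi)$ has no zeros in $\operatorname{Re}s>\theta$, where $\theta\ge\frac12$. Then
\begin{equation}\label{eq: prime sum}
\sum_\fp\psi(\fp)\ll x^\theta\phi(k)(\log x)^2,
\end{equation}
with an absolute implied constant. For $\theta=\frac12$ this follows from \cite[Theorem 5.15]{ik} by partial summation, since prime powers and the remaining prime ideals contribute $O(\phi(k)\sqrt x)$. The same explicit formula gives the general case on bounding $|x^\rho|$ by $x^\theta$. Under GRH we take $\theta=\frac12$. For characters of finite order over any number field one may take $\theta=\frac78$ unconditionally. This was proved in \cite{openai} over $\Q$ and $\Q(\sqrt{-3})$; for general fields see Liu \cite{liu} and the references there.

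\subsection{Convergence of Moments}

\begin{proof}[Proof of Proposition \ref{prop: array}]
The entries of $Z_x$ lie in the closed unit disc, and $\overline{Z_x(\xi,h)}=Z_x(-\xi,-h)$ because $\overline{\gamma(\chi)}=\chi(-1)\gamma(\overline\chi)$. By the Stone--Weierstrass theorem, it is enough to show that every product of entries has a limiting mean.

Let $k$ be the least common multiple of the orders of $\xi_1,\dots,\xi_n$. Write $\xi_i=j_i/k$, $J=\sum_ij_i$ and $r=\prod_ih_i^{-j_i}$. The product vanishes unless $k\mid p-1$, and in that case $\chi_{1/k}$ is uniform among the characters of order $k$. Hence
\begin{equation}\label{eq: moment}
\E_x\prod_{i=1}^nZ_x(\xi_i,h_i)=\frac{\kappa}{\phi(k)\pi(x)}\sum_\fp\chi_\fp(r)\prod_{i=1}^n\gamma(\chi_\fp^{j_i})+o(1),
\end{equation}
where $\kappa$ is the mean of $\chi_\fp^J(a)$. When $a=1$ we have $\kappa=1$. When $a$ is a random square, $\kappa$ is $1$ if $2J\equiv0\bmod k$ and $0$ otherwise.

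If $J\equiv0$, Hecke's theorem shows that the limit of \eqref{eq: moment} is $(-1)^n/\phi(k)$ when the character of Lemma \ref{lem: Weil} is trivial, and $0$ when it is not.

If $J\equiv k/2$, let $\rho=\chi_\fp^{k/2}$ be the Legendre symbol. Gauss's evaluation of $\gamma(\rho)$ gives
\[
1=\gamma(\rho)\Bigl(\frac{1-i}2+\frac{1+i}2\,\rho(-1)\Bigr).
\]
Inserting this into \eqref{eq: moment} produces two sums of the previous type, with an additional exponent $k/2$ and with $\pm r$ in place of $r$. So the limit exists and is the same for both choices of $a$.

If $2J\not\equiv0$, the limit is $0$ for a random square, since $\kappa=0$. For $a=1$ we insert $1=\chi_\fp^J(-1)\gamma(\chi_\fp^{-J})\gamma(\chi_\fp^J)$. The summand becomes $\pm\psi(\fp)\gamma(\chi_\fp^J)$ with $\psi$ as in Lemma \ref{lem: Weil}, and the limit is $0$ by Equation \eqref{eq: Patterson}.

Finally, the condition in the last part of the proposition says that $q\nmid k$ and $v_q(r)\not\equiv0\bmod k$. All the characters above are then nontrivial by Lemma \ref{lem: Weil}(b), so the limit is $0$.
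\end{proof}

\section{Uniform Approximation of the Paths}\label{s: approximation}

The indicator function of $\mathcal G_p$ is $\sum_{d\mid p-1}\mu(d)d^{-1}\sum_{\chi^d=\chi_0}\chi$. For $\chi\ne\chi_0$ and $x\ge p$, P\'olya's expansion (see \cite{mv77}) reads
\[
\sum_{m\le tp}\chi(m)=\frac{\tau(\chi)}{2\pi i}\sum_{0<|h|\le x}\overline\chi(h)\frac{1-e(-ht)}h+O(\log p).
\]
Since $2^{\omega(p-1)}\ll_\epsilon p^{\epsilon}$, it follows that, uniformly in $a$ and $t$,
\begin{equation}\label{eq: expansion}
f_{p,a}(t)=\sum_{1<d\mid p-1}\mu(d)R_d^x(t)+O(p^{-1/3}).
\end{equation}
We will show that this sum is close to $P_D$ on average.

\subsection{Bounding the High Frequencies}

\begin{proof}[Proof of Proposition \ref{prop: tail}]
Put $U(\chi)=\sup_t|\sum_{H<h\le H'}\chi(h)e(ht)/h|$, and use the notation of Section \ref{s: moments} with $k=d$. By Equation \eqref{eq: Y arithmetic},
\[
\E_x\max_a\|R_d^{H'}-R_d^H\|\ll\frac1{\phi(d)}\max_{1\le j<d}\frac1{\pi(x)}\sum_\fp U(\chi_\fp^j).
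\]
Fix $j$. Split $(H,H']$ into dyadic blocks $B\subseteq(N,2N]$, and define $U_B$ like $U$ with $h$ restricted to $B$. Expanding the square,
\[
U_B(\chi)^2\le\frac2N+2\sum_{1\le m\le N}|C_m(\chi)|,\qquad
C_m(\chi)\coloneqq\sum_{h,\,h+m\in B}\frac{\chi(h+m)\overline\chi(h)}{h(h+m)}.
\]
In turn, $|C_m(\chi_\fp^j)|^2$ is a sum over pairs $(h,h')$ of $\chi_\fp(r^j)$, with coefficients at most $N^{-4}$, where
\[
r=\frac{(h+m)h'}{h(h'+m)}.
\]
The $O(\phi(d)\log x)$ primes $\fp$ that divide one of these four factors are absorbed by the right side of \eqref{eq: prime sum}.

Call $(h,h')$ degenerate if $d\mid jv_q(r)$ for every $q\nmid d$. Let $g=d/(d,j)\ge2$ and $L=dmh(h+m)$. If $q\mid h'$ and $q\nmid L$, then $v_q(r)=v_q(h')$. So in a degenerate pair $h'=uw^g$, where every prime factor of $u$ divides $L$. For given $h$, the number of such $h'\le2N$ is at most
\[
\sum_u\Bigl(\frac{2N}u\Bigr)^{1/2}=\sqrt{2N}\prod_{q\mid L}(1-q^{-1/2})^{-1}\ll N^{1/2}(dN)^{1/25}.
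\]
For every other pair, $\fp\mapsto\chi_\fp(r^j)$ is a nontrivial Hecke character of finite order, and Equation \eqref{eq: prime sum} applies. With $\Delta=\phi(d)x^{\theta-1}(\log x)^3$, we obtain
\[
\frac1{\pi(x)}\sum_\fp|C_m(\chi_\fp^j)|^2\ll N^{-2}\bigl((dN)^{1/25}N^{-1/2}+\Delta\bigr).
\]
Two applications of the Cauchy--Schwarz inequality now give
\[
\frac1{\pi(x)}\sum_\fp U_B(\chi_\fp^j)\ll(dN)^{1/100}N^{-1/8}+\Delta^{1/4}\ll d^{1/100}N^{-1/9}+\Delta^{1/4}.
\]
We have $\Delta\le x^{-1/40}(\log x)^3$ when $\theta=\frac78$ and $d\le x^{1/10}$, and also when $\theta=\frac12$ and $d\le x^{2/5}$. Summing over the $O(\log x)$ blocks proves the proposition.
\end{proof}

\subsection{Bounding the Large Divisors}
For a random $a$, the large divisors are controlled by Equation \eqref{eq: mean square}. To treat every $a$, we need to bound
\[
m_d(p)\coloneqq\max_{b\bmod d}\Bigl|\frac1d\sum_{j=1}^{d-1}\gamma(\chi^j)e(jb/d)\Bigr|
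=\frac1{d\sqrt p}\max_{p\nmid b}\Bigl|\sum_{n\bmod p}e(bn^d/p)\Bigr|,
\]
where $\chi$ is any character of order $d$ modulo $p$. We set $m_d(p)=0$ if $d\nmid p-1$. Then $|Y_d(h)|\le m_d(p)$ for all $a$ and $h$.

We begin by counting the quadruples for which Lemma \ref{lem: Weil}(a) fails. They index Hodge classes on the Fermat surface and have been classified completely (see \cite{aoki}), but the bound we need has a short proof.

\begin{lemma}\label{lem: quadruples}
There are $O(d^2)$ quadruples $(j_1,\dots,j_4)$ of nonzero residues modulo $d$, with sum zero, such that $\sum_is(tj_i/d)=0$ for all $t$ prime to $d$.
\end{lemma}

\begin{proof}
Let $\mathbf j=(j_1,j_2,j_3)$. The four fractional parts $\{tj_i/d\}$ sum to $2$, so $t\mathbf j/d$ never lies in the cube $(0,\frac14)^3$ of $(\mathbb R/\Z)^3$. Fix a real trigonometric polynomial $Q$ which has positive mean and satisfies $Q\le0$ outside this cube. Evaluating Ramanujan sums,
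\[
0\ge\frac1{\phi(d)}\sum_{(t,d)=1}Q(t\mathbf j/d)=\widehat Q(0)+\sum_{\nu\ne0}\widehat Q(\nu)\frac{\mu(g_\nu)}{\phi(g_\nu)},
\]
where $g_\nu$ is the additive order of $\nu\cdot\mathbf j$ modulo $d$. Therefore $g_\nu\ll1$ for one of the finitely many frequencies $\nu\ne0$ of $Q$. This confines $\nu\cdot\mathbf j$ to $O(1)$ residues, each of which arises from $O(d^2)$ vectors $\mathbf j$.
\end{proof}

\begin{proposition}\label{prop: periods}
Assume GRH. For $2\le d\le x^{2/5}$,
\[
\E_x\,m_d(p)\ll\frac{d^{-1/4}+x^{-1/200}}{\phi(d)}.
\]
\end{proposition}

\begin{proof}
Bounding the maximum over $b$ by a sum of fourth powers, we have for each $\fp$ above $p$
\[
m_d(p)^4\le\frac1{d^3}\sum_{\substack{j_1+\dots+j_4\equiv0\\ j_i\not\equiv0}}\chi_\fp^{j_3+j_4}(-1)\prod_{i=1}^4\gamma(\chi_\fp^{j_i}).
\]
Each summand is a character as in Lemma \ref{lem: Weil}. By Lemma \ref{lem: quadruples}, all but $O(d^2)$ of them are nontrivial. Equation \eqref{eq: prime sum} with $\theta=\frac12$ gives
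\[
\frac1{\pi(x)}\sum_\fp m_d(p)^4\ll\frac1d+x^{-1/10}(\log x)^3.
\]
The result follows from H\"older's inequality, as each $p$ is counted $\phi(d)$ times.
\end{proof}

For the remaining divisors we use the theorem of Heath-Brown and Konyagin \cite{hbk}, that $\sum_{n\bmod p}e(bn^d/p)\ll(dp)^{5/8}$ whenever $d\mid p-1$ and $p\nmid b$. It shows that
\begin{equation}\label{eq: HBK}
m_d(p)\ll p^{1/8}d^{-3/8}\le x^{-1/40}\qquad(p\le x,\ d>x^{2/5}).
\end{equation}

\subsection{Proofs of the Limit Theorems}

\begin{proposition}\label{prop: approx}
For $D\ge2$ we have
\[
\limsup_{x\to\infty}\E_x\|f_{p,a}-P_D\|\ll D^{-1/10}.
\]
Under GRH the same holds with $\max_a\|f_{p,a}-P_D\|$ in place of $\|f_{p,a}-P_D\|$.
\end{proposition}

\begin{proof}
We start from Equation \eqref{eq: expansion}. By Proposition \ref{prop: tail}, replacing $R_d^x$ by $R_d^D$ for all $d\le D$ costs $O(D^{-1/10})+o(1)$ in either version. It remains to bound the terms with $d>D$.

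Let $a$ be a random square. For $d\le x^{1/10}$, Equation \eqref{eq: head} and Proposition \ref{prop: tail} with $H=d$ give
\begin{equation}\label{eq: one divisor}
\E_x\|R_d^x\|\ll\frac{d^{-1/10}+x^{-1/200}\log x}{\phi(d)}.
\end{equation}
The sum of this over $D<d\le x^{1/10}$ is $O(D^{-1/10})+o(1)$. For $d>x^{1/10}$, Equation \eqref{eq: mean square} bounds the mean of $\|R_d^x\|$ over $a$ by $O(x^{-1/20}\log x)$. Since $p-1$ has $O_\epsilon(x^\epsilon)$ divisors, these terms contribute $o(1)$.

Now assume GRH. We have $\max_a\|R_d^H\|\ll m_d(p)\log2H$. For $d\le x^{2/5}$, Propositions \ref{prop: periods} and \ref{prop: tail} with $H=d$ show that \eqref{eq: one divisor} holds for $\E_x\max_a\|R_d^x\|$. For $d>x^{2/5}$, Equation \eqref{eq: HBK} gives $\max_a\|R_d^x\|\ll x^{-1/40}\log x$. We sum over $d$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: paths}]
Let $\Phi$ be a bounded $1$-Lipschitz function on $C([0,1])$. By Proposition \ref{prop: array}, $\E_x\Phi(P_D)\to\E\Phi(P_D)$, both for a random square $a$ and for $a=1$. In each part of the theorem, Proposition \ref{prop: approx} and Equation \eqref{eq: F approx} then give
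\[
\limsup_{x\to\infty}|\E_x\Phi(f_{p,a})-\E\Phi(F)|\ll D^{-1/10}.
\]
Letting $D\to\infty$ proves convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: order}]
We have $W(p)/\sqrt p=\max_a\max_{t,t'}|f_{p,a}(t)-f_{p,a}(t')|$. Let $V_D$ be the same expression with $P_D$ in place of $f_{p,a}$. Changing $a$ multiplies the array by $e(b\xi)$ for some integer $b$, and every $b$ occurs. Only $b\bmod D!$ affects $P_D$, so $V_D$ is a bounded continuous function of $Z_x$, and it converges in law. By Proposition \ref{prop: approx},
\[
\limsup_{x\to\infty}\E_x\bigl|W(p)/\sqrt p-V_D\bigr|\ll D^{-1/10}.
\]
The laws of $W(p)/\sqrt p$ are therefore Cauchy in the Wasserstein metric of order $1$ as $x\to\infty$. They converge, and their means converge to the finite mean $c$ of the limit.

It remains to show that the limit has no mass at $0$. Since $E_{p,a}(0)=E_{p,a}(p)=0$, partial summation gives
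\begin{equation}\label{eq: Fourier lower}
\Bigl|\sum_{g\in\mathcal G_p}e(\bar ag/p)\Bigr|\le2\pi W(p),
\end{equation}
where $a\bar a\equiv1\bmod p$. The mean square of the left side over $a$ is $|\mathcal G_p|(p-|\mathcal G_p|)/(p-1)\ge\phi(p-1)/2$. Hence $W(p)\ge\frac19\sqrt{\phi(p-1)}$. Moreover, by Equation \eqref{eq: BT},
\[
\E_x\log\frac{p-1}{\phi(p-1)}\ll\sum_{\ell\le\sqrt x}\frac1{\ell(\ell-1)}+\frac1{\sqrt x}\ll1.
\]
So the probability that $W(p)<\epsilon\sqrt p$ is $O(1/\log(1/\epsilon))$ for small $\epsilon$, uniformly in $x$. The limit is thus carried by $(0,\infty)$, and $c>0$.
\end{proof}

\section{Large Values of $W(p)$}\label{s: large}

Let $z$ be large, let $\mathcal L$ be the set of primes in $(z,2z]$, and put
\[
M=\prod_{\ell\in\mathcal L}\ell,\qquad
\Xi=\{j/\ell:\ell\in\mathcal L,\ 1\le j<\ell/2\},\qquad
n=|\Xi|\asymp\frac{z^2}{\log z}.
\]
We will bias the Gauss sums indexed by $\Xi$. The next lemma shows that this can be done without biasing those of composite order.

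\begin{lemma}\label{lem: independence}
The functions $t\mapsto s(t\xi)$ on $(\Z/M\Z)^\times$, for $\xi\in\Xi$, are linearly independent. If the order of $\eta\in\Q/\Z$ is a composite divisor of $M$, then $t\mapsto s(t\eta)$ is not in their span.
\end{lemma}

\begin{proof}
Let $\nu$ be an odd primitive character modulo a divisor $d$ of $M$. If $\xi=j/d$ with $(j,d)=1$, then
\[
\sum_{t\in(\Z/M\Z)^\times}\nu(t)s(t\xi)=-\frac{\phi(M)}{\phi(d)}\,\overline\nu(j)L(0,\nu),
\]
and $L(0,\nu)\ne0$. The sum vanishes if the order of $\xi$ divides $M$ but is not a multiple of $d$.

Suppose that $\sum_{\xi\in\Xi}b_\xi s(t\xi)=0$ for all $t$. Taking $d=\ell$ gives $\sum_{j<\ell/2}b_{j/\ell}\overline\nu(j)=0$ for every odd $\nu$ modulo $\ell$, so all $b_{j/\ell}$ vanish. For the second claim, let $d$ be the order of $\eta$. Its prime factors exceed $3$, so there is an odd primitive character modulo $d$. This character annihilates $s(t\xi)$ for every $\xi\in\Xi$, but not $s(t\eta)$.
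\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: large}]
Take $k=M$ and $x=e^{6n}$, so that $M=x^{o(1)}$. Under GRH the sum $\sum_\fp$ has $\gg\pi(x)$ terms. Let $\langle\cdot\rangle$ denote the average over these $\fp$ and then over all units $a$ modulo $p$. For $j\not\equiv0\bmod M$, write $G(j/M)=\chi_\fp^j(a)\gamma(\chi_\fp^j)$. Since $M$ is odd, $G(-\xi)=\overline{G(\xi)}=G(\xi)^{-1}$. Define
\[
w\coloneqq\prod_{\xi\in\Xi}\bigl(1-\operatorname{Re}G(\xi)\bigr)\ge0,\qquad
B\coloneqq\sum_{1<d\mid M}\frac{\mu(d)}{\phi(d)}\sum_{\substack{j\bmod d\\(j,d)=1}}G(j/d).
\]

Expand $w$ and $wB$ into monomials in the $G(\xi)$. In each case the absolute values of the coefficients sum to at most $2^{n+|\mathcal L|}\le4^n$. Consider a monomial that does not reduce to $1$ through the relations $G(\xi)G(-\xi)=1$. If its indices do not sum to zero, then its average over $a$ vanishes. If they do, then up to sign it is a Hecke character, which is nontrivial by Lemmas \ref{lem: independence} and \ref{lem: Weil}(a). Its average is then $O(x^{-1/3})$ by Equation \eqref{eq: prime sum}. All these monomials together contribute $O(4^ne^{-2n})=o(1)$.

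The only remaining monomial in $w$ is the constant $1$. In $wB$, each term $-G(j/\ell)/(\ell-1)$ of $B$ pairs with the term $-\frac12G(-j/\ell)$ of $w$. Therefore
\[
\langle w\rangle=1+o(1),\qquad\langle wB\rangle=\tfrac12|\mathcal L|+o(1).
\]
Consequently there are a prime $p$ with $M<p\le x$ and a unit $a$ for which
\[
|B|\ge\frac{|\mathcal L|}3\gg\frac z{\log z}\asymp\Bigl(\frac{\log x}{\log\log x}\Bigr)^{1/2}.
\]

Let $\delta_p=\phi(p-1)/(p-1)$, so that $\delta_p\gg1/\log\log x$. A character of order $d$ has coefficient $\delta_p\,\mu(d)/\phi(d)$ in the indicator function of $\mathcal G_p$. Hence the average of $p^{-1/2}\sum_{g\in\mathcal G_p}e(\bar bg/p)$, as $b/a$ runs over the nonzero $M$th powers, equals $\delta_p(B-p^{-1/2})$. By Equation \eqref{eq: Fourier lower},
\[
\frac{W(p)}{\sqrt p}\gg\frac{\sqrt{\log x}}{(\log\log x)^{3/2}}\gg\frac{\sqrt{\log p}}{(\log\log p)^{3/2}}.
\]
As $p>M$, letting $z\to\infty$ produces infinitely many such primes.
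\end{proof}

\end{document}
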